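\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\crit}{\mathsf{z}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1 \rangle}

\title[The Airy line ensemble and the Gaussian free field]{A short proof of the Gaussian free field limit for the Airy line ensemble}
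\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov, Fu and Zhou showed that the centered height function of the Airy line ensemble converges on large scales, in the sense of joint moments, to a pullback of the Gaussian free field. We give a short proof of this theorem. After an Airy transform, a joint cumulant of linear statistics at distinct times becomes a finite sum of traces. Each trace is bounded uniformly in the times and in the scale, and its limit is read off from the leading asymptotics of the Airy function. The theorem then follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Airy line ensemble \cite{PS02,CH14} is a stationary family of infinitely many non-crossing random curves. It describes the outermost paths in many models of the Kardar--Parisi--Zhang class, among them polynuclear growth and non-intersecting Brownian bridges. Far below the top curve the paths become dense, and it is natural to regard them as the level lines of a random surface.

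At a single time, the fluctuations of this surface have long been known to be Gaussian. Soshnikov \cite{Sos00} proved this for particle counts, and Basor and Widom \cite{BW99} for smooth linear statistics. The space-time fluctuations were recently identified with a pullback of the Gaussian free field (GFF) by Dimitrov, Fu and Zhou \cite{DFZ26}. Gorin and Zhang \cite{GZ26} obtained this limit independently, for all Airy$_\beta$ line ensembles and a wider class of test measures. Both proofs involve a substantial asymptotic analysis. The purpose of this paper is to derive the theorem of \cite{DFZ26} from classical facts about the Airy function, a trace inequality and dominated convergence.

\medskip

Let $\calA_1>\calA_2>\cdots$ be the curves of the ensemble (see Definition~\ref{Def.ALE}). For $T>0$, its rescaled {\em height function} and the centered version are
\begin{equation}\label{Eq.Height}
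h_T(t,x)=\#\{i\ge1:\calA_i(T^{1/2}t)\ge Tx\},\qquad H_T(t,x)=h_T(t,x)-\E[h_T(t,x)].
\end{equation}
We write $\ang{H_T,\varphi}=\int_{\R^2}H_T(t,x)\varphi(t,x)\,dt\,dx$ and $\calD=\{(t,x)\in\R^2:x<0\}$, and we set
\[
\crit(t,x)=t+\im\sqrt{-x}\quad\text{for }(t,x)\in\calD,\qquad
\calG(z,w)=-\frac1{2\pi}\log\left|\frac{z-w}{z-\bar w}\right|.
\]

\begin{theorem}\label{Thm.Main}
Let $\varphi_1,\dots,\varphi_m:\R^2\to\R$ be bounded Borel functions with compact support. As $T\to\infty$, every joint moment of $(\ang{\sqrt\pi H_T,\varphi_1},\dots,\ang{\sqrt\pi H_T,\varphi_m})$ converges to the corresponding moment of the centered Gaussian vector $(\xi_1,\dots,\xi_m)$ with
\begin{equation}\label{Eq.Cov}
\E[\xi_j\xi_k]=\int_{\calD}\int_{\calD}\calG\bigl(\crit(t,x),\crit(s,y)\bigr)\,\varphi_j(t,x)\,\varphi_k(s,y)\,dt\,dx\,ds\,dy.
\end{equation}
\end{theorem}

\begin{remark}
For continuous $\varphi_j$ this is \cite[Theorem~1.1]{DFZ26}; continuity plays no role in our argument. That the pairings are random variables with finite moments is part of Lemma~\ref{Lem.Pairing}.
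\end{remark}

The proof goes as follows. Integrating in $x$ turns $\ang{H_T,\varphi}$ into a time integral of Lipschitz linear statistics. A joint cumulant of pairings is therefore an integral over several times, which we may take to be distinct. The integrand is a sum over the cycles through these times. After an Airy transform, each step of a cycle acts as multiplication by a function supported on a half-line, and the direction of the step decides which half-line. The key observation is that {\em a cycle must turn around twice}, at its latest and at its earliest time. At these two places a test function is sandwiched between complementary projections, which yields two Hilbert--Schmidt operators of bounded norm. All other factors are contractions. Each cycle is thus bounded uniformly in $T$ and in the times, however close together they are. It remains to find its limit at fixed times, and this can be done under the integral sign.

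By comparison, \cite{DFZ26} studies moments of the height at individual points. This calls for a steepest-descent analysis that is uniform up to polynomially small distances from the edge $x=0$ and from the time diagonals. The remaining regions are handled by separate moment bounds, based in part on \cite{Sos00}. In \cite{GZ26}, cumulants of exponential statistics are extracted from the moment formulas of \cite{GXZ24} through a series of cancellations, and general test functions are reached by positive association. Our argument has no contour deformations, cutoffs or approximation of test functions, and it uses no earlier fluctuation result. Unlike that of \cite{GZ26}, it is specific to $\beta=2$.

Several ingredients come from earlier work. The rescaled Airy transform and the limiting symbol $f(-k^2)$ are those of Basor and Widom \cite{BW99}, and Lemma~\ref{Lem.Symbol} is a pointwise form of their operator limit. Integrating out the particle positions first is also how Okounkov \cite{Oko02} treats exponential statistics. Controlling cumulants by the Hilbert--Schmidt norm of a commutator is the method of Breuer and Duits \cite{BD14}, and Duits \cite{Dui18} developed a multi-time operator approach for finite systems of paths. In \cite{BD14} the bound relies on cancellation among the terms of a cumulant, whereas here each term is bounded on its own. Finally, as in \cite{DFZ26}, the limit is Gaussian because of an identity for cycles from \cite{Ken08}, which we reprove as Lemma~\ref{Lem.Cycles}.

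\medskip

The paper is organized as follows. Section~\ref{Sec.Prelim} fixes notation and expresses cumulants through cycles. Section~\ref{Sec.Bounds} proves the uniform bound, and Section~\ref{Sec.Limit} computes the limit at fixed times. Section~\ref{Sec.Proof} combines the two to prove Theorem~\ref{Thm.Main}.

\section{Definitions and preliminary results}\label{Sec.Prelim}

This section recalls the ensemble and the facts about the Airy function that we need, and then derives a formula for cumulants. Throughout, $A\ge1$ is fixed, $C$ denotes a constant that depends on $A$ alone and may change from line to line, and $x_+=\max(x,0)$.

\subsection{The Airy line ensemble}
For $\tau,\lambda\in\R$ put
\[
g_\tau(\lambda)=\begin{cases}e^{-\tau\lambda}\,\one\{\lambda>0\},&\tau\ge0,\\ -e^{-\tau\lambda}\,\one\{\lambda<0\},&\tau<0.\end{cases}
\]
For $\tau\neq0$ and $q\in\R$ we have
\begin{equation}\label{Eq.g}
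|g_\tau(\lambda)|=e^{-|\tau\lambda|}\,\one\{\tau\lambda>0\},\qquad \int_\R g_\tau(\lambda)e^{-\im q\lambda}\,d\lambda=\frac1{\tau+\im q}.
\end{equation}

\begin{definition}\label{Def.ALE}
The {\em Airy line ensemble} is the sequence of random continuous functions $\calA_1>\calA_2>\cdots$ on $\R$ such that, for each finite $\mathsf S\subset\R$, the points $(s,\calA_i(s))$ with $s\in\mathsf S$ and $i\ge1$ form a determinantal process on $\mathsf S\times\R$ with kernel
\begin{equation}\label{Eq.Kernel}
K(t,x;s,y)=\int_\R g_{t-s}(\lambda)\Ai(x+\lambda)\Ai(y+\lambda)\,d\lambda.
\end{equation}
The reference measure is the product of counting measure and Lebesgue measure.
\end{definition}

The ensemble was constructed in \cite{CH14}. Formula \eqref{Eq.Kernel} is the extended Airy kernel of \cite{PS02}, and it agrees with the double contour integral used in \cite{DFZ26} by \cite[Proposition~2.3]{Joh03}.

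We rely on three classical facts. First, by \cite[Chapter~11]{Olv74},
\begin{gather}
|\Ai(y)|\le C(1+|y|)^{-1/4}e^{-y_+},\qquad |\Ai'(y)|\le C(1+|y|)^{1/4}e^{-y_+}\qquad(y\in\R),\label{Eq.AiBound}\\
\Ai(-y)=\pi^{-1/2}y^{-1/4}\left[\cos\left(\tfrac23y^{3/2}-\tfrac\pi4\right)+o(1)\right]\qquad(y\to\infty).\label{Eq.AiAsymp}
\end{gather}
Second, the {\em Airy transform}, with kernel $\Ai(x+\lambda)$, is unitary on $L^2(\R)$, because the Fourier transform $e^{\im k^3/3}$ of $\Ai$ has modulus one \cite[Lemma~2.1]{BW99}. Third, by \cite[(4.5)]{TW94},
\begin{equation}\label{Eq.CD}
K(t,x;t,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\end{equation}

By a change of variables, the rescaled curves $T^{-1}\calA_i(T^{1/2}t)$ are determinantal with kernel
\begin{equation}\label{Eq.KT}
K_T(t,x;s,y)=TK(T^{1/2}t,Tx;T^{1/2}s,Ty)=\int_\R g_{t-s}(\lambda)\psi_T(x,\lambda)\psi_T(y,\lambda)\,d\lambda,
\end{equation}
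where
\[
\psi_T(x,\lambda)=T^{1/4}\Ai(Tx+T^{-1/2}\lambda).
\]
The operator $(U_Tu)(\lambda)=\int\psi_T(x,\lambda)u(x)\,dx$ is the Airy transform composed with two unitary dilations, so it is unitary as well.

\subsection{Height observables}
Let $\calF$ be the set of $1$-Lipschitz functions $f:\R\to[-1,1]$ that vanish on $(-\infty,-A]$. For $f\in\calF$ define
\[
X_T(t,f)=\sum_{i\ge1}f\bigl(T^{-1}\calA_i(T^{1/2}t)\bigr),\qquad\text{so that}\qquad |X_T(t,f)|\le h_T(t,-A).
\]
Joint cumulants are denoted by $\kappa$. They are determined recursively by
\begin{equation}\label{Eq.Cumulant}
\E[Y_1\cdots Y_n]=\sum_{\mathcal P}\prod_{J\in\mathcal P}\kappa(Y_j:j\in J),
\end{equation}
where $\mathcal P$ runs over the set partitions of $\{1,\dots,n\}$. Cumulants of order $n\ge2$ do not change when constants are added to the $Y_j$, and those of order $n\geq 3$ vanish for Gaussian vectors; see \cite[Chapter~3]{PT11}.

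\begin{lemma}\label{Lem.Pairing}
Let $T>0$, and let $\varphi_1,\dots,\varphi_n$ be Borel functions supported in $[-A,A]^2$ with $|\varphi_j|\le1/(2A)$. Put $f_{j,t}(x)=\int_{-\infty}^x\varphi_j(t,y)\,dy$, which belongs to $\calF$. Then each $\ang{H_T,\varphi_j}$ is a centered random variable with finite moments, and for $n\ge2$
\begin{equation}\label{Eq.TimeIntegral}
\kappa\bigl(\ang{H_T,\varphi_1},\dots,\ang{H_T,\varphi_n}\bigr)=\int_{[-A,A]^n}\kappa\bigl(X_T(t_1,f_{1,t_1}),\dots,X_T(t_n,f_{n,t_n})\bigr)\,dt_1\cdots dt_n.
\end{equation}
\end{lemma}

\begin{proof}
The mean of $h_T(t,-A)$ is $M=\int_{-AT}^\infty\int_x^\infty\Ai(y)^2\,dy\,dx$, which is finite by \eqref{Eq.AiBound}. The equal-time kernel is positive semidefinite, so Hadamard's inequality bounds the $k$-th factorial moment of $h_T(t,-A)$ by $M^k$. Hence all moments of $h_T(t,-A)$ are bounded uniformly in $t$.

As a countable sum of measurable indicators, $h_T$ is jointly measurable in $(t,x)$ and the randomness. Also $0\le h_T(t,x)\le h_T(t,-A)$ for $x\ge-A$. By H\"older's inequality, we may therefore apply Fubini's theorem to all products of pairings. Integrating the indicators in $x$ gives
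\[
\ang{H_T,\varphi_j}=\int_{-A}^A\bigl(X_T(t,f_{j,t})-\E[X_T(t,f_{j,t})]\bigr)\,dt,
\]
and the lemma follows from the multilinearity of cumulants.
\end{proof}

From now on $T\ge1$. For $f\in\calF$ set
\[
F_T^f(\lambda,\mu)=\int_\R f(x)\psi_T(x,\lambda)\psi_T(x,\mu)\,dx.
\]
By \eqref{Eq.AiBound}, $\int_{-r}^\infty\Ai(y)^2\,dy\le Cr^{1/2}$ for $r\ge1$. Thus $\int_{-A}^\infty\psi_T(x,\lambda)^2\,dx\le CT^{-1/2}(AT+|\lambda|)^{1/2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq.FBound}
|F_T^f(\lambda,\mu)|\le\int_{-A}^\infty|\psi_T(x,\lambda)\psi_T(x,\mu)|\,dx\le C(1+|\lambda|)^{1/4}(1+|\mu|)^{1/4}.
\end{equation}

\begin{definition}
For $n\ge2$, distinct $t_1,\dots,t_n\in\R$ and $f_1,\dots,f_n\in\calF$, let
\begin{equation}\label{Eq.I}
\calI_T(t_1,f_1;\dots;t_n,f_n)=\int_{\R^n}\prod_{j=1}^nF_T^{f_j}(\lambda_{j-1},\lambda_j)\,g_{t_j-t_{j+1}}(\lambda_j)\,d\lambda_1\cdots d\lambda_n,
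\end{equation}
with indices read modulo $n$. By \eqref{Eq.g} and \eqref{Eq.FBound}, the integrand is dominated by an integrable function that does not depend on $T$.
\end{definition}

\begin{lemma}\label{Lem.CycleFormula}
For $n\ge2$, distinct $t_1,\dots,t_n\in\R$ and $f_1,\dots,f_n\in\calF$,
\begin{equation}\label{Eq.CycleFormula}
\kappa\bigl(X_T(t_1,f_1),\dots,X_T(t_n,f_n)\bigr)=(-1)^{n-1}\sum_{(i_1\,\cdots\,i_n)}\calI_T(t_{i_1},f_{i_1};\dots;t_{i_n},f_{i_n}),
\end{equation}
where the sum runs over the $(n-1)!$ cycles of length $n$ in $S_n$.
\end{lemma}

\begin{proof}
Inserting \eqref{Eq.KT} and integrating over the $x_j$ first, we find
\[
\int_{\R^n}\prod_{j=1}^nf_j(x_j)K_T(t_j,x_j;t_{j+1},x_{j+1})\,dx_1\cdots dx_n=\calI_T(t_1,f_1;\dots;t_n,f_n).
\]
All integrals converge absolutely by \eqref{Eq.g} and \eqref{Eq.FBound}. Since the times are distinct, the determinantal property gives
\[
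\E\prod_{j=1}^nX_T(t_j,f_j)=\int_{\R^n}\det\bigl[K_T(t_i,x_i;t_j,x_j)\bigr]_{i,j=1}^n\prod_{j=1}^nf_j(x_j)\,dx_1\cdots dx_n,
\]
and likewise for every subset of the indices. Expand the determinant, and group the permutations according to the partition formed by their cycles. The result has the form \eqref{Eq.Cumulant}: a singleton contributes a mean, and a larger block contributes the right side of \eqref{Eq.CycleFormula} for that block. As \eqref{Eq.Cumulant} determines the cumulants, the lemma follows.
\end{proof}

\section{Cumulant bounds}\label{Sec.Bounds}

In this section we bound $\calI_T$ uniformly in all its arguments. We identify a bounded function with the operator of multiplication by it on $L^2(\R)$, and write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms. Kernels of operators are understood by testing against bounded functions with compact support. In this sense, \eqref{Eq.FBound} and Fubini's theorem show that $F_T^f$ is the kernel of $U_TfU_T^*$. The next lemma says that little of this operator passes between the two half-lines.

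\begin{lemma}\label{Lem.HS}
For all $T\ge1$ and $f\in\calF$ we have $\iint_{\lambda\mu<0}F_T^f(\lambda,\mu)^2\,d\lambda\,d\mu\le C$.
\end{lemma}

\begin{proof}
Let $P=\one\{\lambda>0\}$. The commutator $[P,U_TfU_T^*]$ has kernel $(\one\{\lambda>0\}-\one\{\mu>0\})F_T^f(\lambda,\mu)$. It is unitarily equivalent to $[U_T^*PU_T,f]$, which by \eqref{Eq.KT} has kernel $K_T(0,x;0,y)(f(y)-f(x))$. Equating Hilbert--Schmidt norms and using \eqref{Eq.CD}, we see that the integral in the lemma equals
\[
\iint_{\R^2}\left(\frac{f(x)-f(y)}{x-y}\right)^2\bigl(\Ai(Tx)\Ai'(Ty)-\Ai'(Tx)\Ai(Ty)\bigr)^2\,dx\,dy.
\]
The difference quotient is at most $3/(1+|x-y|)$ in absolute value, and it vanishes if $x,y\le-A$. By \eqref{Eq.AiBound},
\[
\Ai(Tx)^2\Ai'(Ty)^2\le C|x|^{-1/2}(1+|y|)^{1/2}e^{-2x_+-2y_+},
\]
since the powers of $T$ cancel. By the symmetry between $x$ and $y$, our integral is thus at most
\[
C\iint_{\max(x,y)\ge-A}\frac{|x|^{-1/2}(1+|y|)^{1/2}e^{-2x_+-2y_+}}{(1+|x-y|)^2}\,dx\,dy.
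\]
This is finite. On $\{y\ge-A\}$, integrating in $x$ leaves at most $C(1+|y|)^{1/2}e^{-2y_+}$. On $\{x\ge-A\}$, integrating in $y$ with the help of $1+|y|\le(1+|x|)(1+|x-y|)$ leaves at most $C|x|^{-1/2}(1+|x|)^{1/2}e^{-2x_+}$. Both functions are integrable on $[-A,\infty)$.
\end{proof}

\begin{proposition}\label{Prop.Bound}
For all $T\ge1$, $n\ge2$, distinct $t_1,\dots,t_n\in\R$ and $f_1,\dots,f_n\in\calF$,
\[
\bigl|\kappa\bigl(X_T(t_1,f_1),\dots,X_T(t_n,f_n)\bigr)\bigr|\le C\,(n-1)!.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem.CycleFormula}, it is enough to show that $|\calI_T(t_1,f_1;\dots;t_n,f_n)|\le C$. With indices modulo $n$, put
\[
w_j=|g_{t_j-t_{j+1}}|^{1/2},\qquad B_j=w_{j-1}\,U_Tf_jU_T^*\,w_j.
\]
Then $\|B_j\|\le1$, and the kernel $w_{j-1}(\lambda)F_T^{f_j}(\lambda,\mu)w_j(\mu)$ of $B_j$ is square integrable by \eqref{Eq.g} and \eqref{Eq.FBound}. The trace of a product of two or more Hilbert--Schmidt operators is the cyclic integral of their kernels. As each $g_\tau$ has constant sign, \eqref{Eq.I} reads $\calI_T=\pm\tr(B_1\cdots B_n)$.

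Let $t_p$ be the largest and $t_q$ the smallest of the times, so that $p\ne q$. Since $t_{p-1}-t_p<0<t_p-t_{p+1}$, the function $w_{p-1}$ is supported on the negative half-line and $w_p$ on the positive one. At $q$ the same holds with the half-lines exchanged. So the kernels of $B_p$ and $B_q$ vanish outside $\{\lambda\mu<0\}$, and Lemma~\ref{Lem.HS} gives $\|B_p\|_2,\|B_q\|_2\le C$. By H\"older's inequality for traces \cite[Chapter~2]{Sim05},
\[
|\tr(B_1\cdots B_n)|\le\|B_p\|_2\,\|B_q\|_2\prod_{j\ne p,q}\|B_j\|\le C.\qedhere
\]
\end{proof}

\section{Convergence of joint cumulants}\label{Sec.Limit}

In this section the times and the test functions are fixed, so no uniformity is needed.

\subsection{Main proposition}

\begin{proposition}\label{Prop.Limit}
Fix $n\ge2$, distinct $t_1,\dots,t_n\in\R$ and $f_1,\dots,f_n\in\calF$. As $T\to\infty$, the cumulant $\kappa(X_T(t_1,f_1),\dots,X_T(t_n,f_n))$ tends to $0$ if $n\ge3$. If $n=2$, it tends to
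\begin{equation}\label{Eq.TwoPoint}
\frac1{4\pi^2}\iint_{\R^2}\frac{f_1(-k_1^2)f_2(-k_2^2)}{(t_1-t_2+\im(k_1-k_2))^2}\,dk_1\,dk_2.
\end{equation}
\end{proposition}

The proof uses two lemmas. The first identifies the limit of $F_T^f$ as a convolution kernel.

\begin{lemma}\label{Lem.Symbol}
For fixed $f\in\calF$ and $\lambda,\mu\in\R$,
\[
\lim_{T\to\infty}F_T^f(\lambda,\mu)=\frac1{2\pi}\int_\R f(-k^2)e^{\im k(\lambda-\mu)}\,dk.
\]
\end{lemma}

\begin{proof}
For $T\ge\max(1,\lambda^2)$ we have $|T^{-1/2}\lambda|\le1$, so \eqref{Eq.AiBound} gives
\begin{equation}\label{Eq.Envelope}
|\psi_T(x,\lambda)|\le C|x|^{-1/4}e^{-Tx_+},
\end{equation}
and similarly for $\mu$. Hence the contribution of $x>0$ to $F_T^f(\lambda,\mu)$ tends to $0$. For $x<0$ we substitute $x=-k^2$ with $0<k\le\sqrt A$. For fixed $k$,
\[
\tfrac23(Tk^2-T^{-1/2}\lambda)^{3/2}-\tfrac\pi4=\theta-k\lambda+o(1),\qquad\text{where }\theta=\tfrac23T^{3/2}k^3-\tfrac\pi4.
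\]
So \eqref{Eq.AiAsymp} yields $\psi_T(-k^2,\lambda)=(\pi k)^{-1/2}\cos(\theta-k\lambda)+o(1)$, and therefore
\[
2k\,\psi_T(-k^2,\lambda)\psi_T(-k^2,\mu)=\frac1\pi\cos\bigl(k(\lambda-\mu)\bigr)+\frac1\pi\cos\bigl(2\theta-k(\lambda+\mu)\bigr)+o(1).
\]
Multiply by $f(-k^2)$ and integrate over $0<k\le\sqrt A$. The error term is bounded uniformly in $k$ and $T$ by \eqref{Eq.Envelope}, so its integral tends to $0$. The integral of the second cosine tends to $0$ by the Riemann--Lebesgue lemma in the variable $k^3$. The first cosine gives the stated limit.
\end{proof}

The second lemma is the identity behind \cite[Lemma~7.3]{Ken08}.

\begin{lemma}\label{Lem.Cycles}
If $n\ge3$ and $z_1,\dots,z_n\in\mathbb C$ are distinct, then $\sum_\sigma\prod_{j=1}^n(z_j-z_{\sigma(j)})^{-1}=0$, where $\sigma$ runs over the cycles of length $n$ in $S_n$.
\end{lemma}

\begin{proof}
Every $\sigma$ is obtained in exactly one way from a cycle $\rho$ of length $n-1$ in $S_{n-1}$ by inserting $n$ between some $j$ and $\rho(j)$. Note that $\rho(j)\neq j$, as $n\geq3$. The insertion multiplies the product for $\rho$ by
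\[
\frac{z_j-z_{\rho(j)}}{(z_j-z_n)(z_n-z_{\rho(j)})}=\frac1{z_j-z_n}-\frac1{z_{\rho(j)}-z_n}.
\]
For fixed $\rho$, these factors sum to zero over $j=1,\dots,n-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop.Limit}}
We pass to the limit in \eqref{Eq.I} by dominated convergence and Lemma~\ref{Lem.Symbol}. The functions $k\mapsto f_j(-k^2)$ and $g_{t_j-t_{j+1}}$ are integrable, so we may then integrate over the $\lambda_j$ first. The variable $\lambda_j$ appears only in $g_{t_j-t_{j+1}}(\lambda_j)e^{-\im(k_j-k_{j+1})\lambda_j}$. Writing $z_j=t_j+\im k_j$, we get from \eqref{Eq.g}
\[
\lim_{T\to\infty}\calI_T(t_1,f_1;\dots;t_n,f_n)=\frac1{(2\pi)^n}\int_{\R^n}\prod_{j=1}^n\frac{f_j(-k_j^2)}{z_j-z_{j+1}}\,dk_1\cdots dk_n.
\]
Now sum over cycles as in \eqref{Eq.CycleFormula}. For $n\ge3$ the resulting integrand is zero by Lemma~\ref{Lem.Cycles}. For $n=2$ there is a single cycle, and it gives \eqref{Eq.TwoPoint}.\qed

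\section{Convergence of pairings}\label{Sec.Proof}

We now integrate over the times, and then interpret the limit.

\subsection{Proof of Theorem~\ref{Thm.Main}}
Choose $A\ge1$ so that all test functions are supported in $[-A,A]^2$. By multilinearity we may assume that they are bounded by $1/(2A)$. By \eqref{Eq.Cumulant} it suffices to find the limit of $\kappa(\ang{H_T,\varphi_1},\dots,\ang{H_T,\varphi_n})$ for any list $\varphi_1,\dots,\varphi_n$ of such functions, repetitions allowed.

For $n=1$ this cumulant is $0$. For $n\ge2$ it is given by \eqref{Eq.TimeIntegral}. Outside the null set where two times coincide, the integrand there is bounded by Proposition~\ref{Prop.Bound} and converges by Proposition~\ref{Prop.Limit}. So we may take the limit under the integral. For $n\ge3$ the limit is $0$.

For $n=2$, we insert
\[
f_{j,t}(-k^2)=\int_{-\infty}^0\varphi_j(t,x)\,\one\{|k|<\sqrt{-x}\}\,dx
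\]
into \eqref{Eq.TwoPoint}. With $\tau=t_1-t_2\ne0$, $a=\sqrt{-x_1}$ and $b=\sqrt{-x_2}$, direct integration gives
\[
\int_{-a}^a\int_{-b}^b\frac{dk_2\,dk_1}{(\tau+\im(k_1-k_2))^2}=\log\frac{\tau^2+(a+b)^2}{\tau^2+(a-b)^2}=4\pi\,\calG\bigl(\crit(t_1,x_1),\crit(t_2,x_2)\bigr).
\]
For $x_1,x_2\in[-A,0)$ this lies between $0$ and $\log(1+4A/\tau^2)$, which is locally integrable in $\tau$. Fubini's theorem now shows that
\[
\lim_{T\to\infty}\kappa\bigl(\ang{H_T,\varphi_1},\ang{H_T,\varphi_2}\bigr)=\frac1\pi\int_\calD\int_\calD\calG\bigl(\crit(t,x),\crit(s,y)\bigr)\,\varphi_1(t,x)\,\varphi_2(s,y)\,dt\,dx\,ds\,dy.
\]
In particular, the matrix \eqref{Eq.Cov} is a limit of covariance matrices, so the Gaussian vector $(\xi_1,\dots,\xi_m)$ exists. All joint cumulants of the $\ang{\sqrt\pi H_T,\varphi_j}$ converge to those of this vector, and hence so do all joint moments.\qed

\subsection{Connection to the Gaussian free field}
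The function $\calG$ is the Dirichlet Green function of the upper half-plane, and hence the covariance kernel of the GFF there; see \cite{She07}. The map $\crit$ is a diffeomorphism from $\calD$ onto the upper half-plane. Thus \eqref{Eq.Cov} is the covariance of the pullback of the GFF by $\crit$, extended by zero to $\{x\ge0\}$, and Theorem~\ref{Thm.Main} says that $\sqrt\pi H_T$ converges to this field.

\end{document}
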